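```latex
\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\textsf{Finite Quotients of Surface Groups\\ and\\ Random Generating Tuples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\sg}{\mathrm{sg}}
\newcommand{\triv}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
The epimorphisms from a closed orientable surface group of genus $g$ onto a
finite group $G$ are classified, up to mapping classes, by $H_2(G,\mathbb{Z})$
as soon as $g$ is large enough. We show that
$g\geqslant 1272\lceil\log_2|G|\rceil$ suffices. This is best possible up to
the constant; the earlier bound was linear in $|G|$.

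For quasisimple groups of Lie type we obtain a bound which depends only on the
rank. In particular, in every genus $g\geqslant g_0(n)$ all epimorphisms onto
$SL_n(q)$, $q>9$, are equivalent. The proofs study a random vertex in a
connected component of a graph of generating tuples.
\end{abstract}

\section{Introduction}

A free orientation-preserving action of a finite group $G$ on a closed surface
is described by an epimorphism $\varphi:\pi_1(\Sigma_g)\to G$, where $\Sigma_g$
is the quotient surface and $g$ is its genus. In other words, it is described by
a generating tuple
$$
(a_1,b_1;\ldots;a_g,b_g),\qquad [a_1,b_1]\cdots[a_g,b_g]=1 .
$$
Two epimorphisms are {\em equivalent} if they differ by an
orientation-preserving automorphism of $\pi_1(\Sigma_g)$. The image of the
fundamental class of $\Sigma_g$ in $H_2(G)=H_2(G,\mathbb{Z})$ is an invariant of
equivalence, the {\em Schur class} of $\varphi$. Dunfield and Thurston \cite{DT}
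proved that for large $g$ it gives a bijection between the equivalence classes
and $H_2(G)$. Define the {\em stable genus} $\sg(G)$ as the least $g_0$ such
that this holds for all $g\geqslant g_0$. Their proof gives no upper bound for
it, and our subject is the resulting problem:
\begin{quote}
\textsf{How fast can $\sg(G)$ grow with $|G|$? Is it bounded on a family such as
$SL_n(q)$, with $n$ fixed?}
\end{quote}
We answer both parts.

\begin{theorem}\label{th:general}
For every non-trivial finite group $G$,
$$\sg(G)\leqslant 1272\,\lceil\log_2|G|\rceil .$$
\end{theorem}

\begin{theorem}\label{th:lie}
For every $r$ there is $g_0(r)$ such that $\sg(G)\leqslant g_0(r)$ for all
finite quasisimple groups $G$ of Lie type of rank at most $r$. In particular, if
$g\geqslant g_0(n-1)$ and $q>9$, then any two epimorphisms
$\pi_1(\Sigma_g)\to SL_n(q)$ are equivalent.
\end{theorem}

Theorem~\ref{th:general} is sharp up to the constant, since an elementary
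abelian $2$-group $G$ is not a quotient of $\pi_1(\Sigma_g)$ when
$2g<\log_2|G|$. In Theorem~\ref{th:lie} the dependence on $r$ cannot be removed
(Section~\ref{sec:survey}). We do not compute $g_0(r)$.

The approach has a parallel in the paper of Borovik, Khukhro and Myasnikov \cite{BKM}
on Andrews--Curtis graphs. They regard a graph of tuples both as a connectivity
problem and as a source of random group elements. For simple groups they derive
connectivity from a covering property: a short product of the sets made
available by the moves is the whole group, so an entry can be given any value.
Connectivity then makes the entries of a random vertex unbiased. We use similar
ingredients in the opposite order. We first show that an entry of a random
vertex is not far from uniform in {\em every} component, before knowing what the
components are. A covering argument then turns one entry into $1$, and the
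description of the components follows.

Section~\ref{sec:graphs} reviews earlier work and introduces the graphs. Random
vertices are studied in Section~\ref{sec:random}, and the two theorems are
proved in Section~\ref{sec:finite}. In Section~\ref{sec:last} we deduce that
each mapping class group of large genus has infinitely many alternating
quotients, and list some questions which remain open.

\section{Handle graphs}\label{sec:graphs}

\subsection{Earlier results}\label{sec:survey}

To {\em stabilise} an epimorphism is to add a pair $(1,1)$ to its tuple.

\begin{fact} {\rm (Livingston \cite{Li1}, see also \cite[Section~6]{DT})}
\label{fact:stable}
Two epimorphisms from closed orientable surface groups onto a finite group $G$
become equivalent after stabilisations if and only if they have the same Schur
class. Every element of $H_2(G)$ is the Schur class of an epimorphism.
\end{fact}

Cyclic groups were treated by Nielsen and abelian groups by Edmonds \cite{Ed}.
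For general $G$, Dunfield and Thurston \cite{DT} showed by the pigeonhole
principle that every epimorphism of genus $g>|G|$ is equivalent to a
stabilisation, so the number of classes is eventually constant. Putman \cite{Pu}
proved a homological stability theorem whose range is linear in $|G|$, and his
method gives $\sg(G)=O(|G|)$. We know of no better general bound in the
literature.

Lubotzky \cite{Lu} asked how much of the theory of product replacement graphs
carries over to surface groups. For free groups, the counterpart of
Theorem~\ref{th:general} is an easy argument with redundant generators (compare
\cite[Proposition~5.1]{BKM}). The counterpart of Theorem~\ref{th:lie} is due to
Gilman \cite{Gi} for $PSL_2(p)$ and to Avni and Garion \cite{AG} in general.
These proofs multiply one entry by an arbitrary word in the others. On a surface
such a move disturbs the other entries, and this is the main difficulty. For the
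one-holed torus and $SL_2(p)$ the question becomes strong approximation for
Markoff-type equations, studied by Bourgain, Gamburd and Sarnak \cite{BGS} and
by Chen \cite{Ch}. As far as we know, Theorem~\ref{th:lie} is new even for
$SL_2(p)$.

In the opposite direction, Funar and Lochak \cite{FL} found, for every
$g\geqslant2$, epimorphisms from $\pi_1(\Sigma_g)$ onto simple groups $G$ of Lie
type with characteristic kernel. Such a kernel contains no non-separating simple
loop, so the epimorphism is not equivalent to a stabilisation, and
$\sg(G)\geqslant g$.

\subsection{Handles and moves}

We write $[a,b]=aba^{-1}b^{-1}$ and $x^y=y^{-1}xy$. A {\em handle} is a pair of
elements of $G$, and a {\em tuple of genus $g$} is any sequence
$v=(a_1,b_1;\ldots;a_g,b_g)$ of handles. Its entries generate a subgroup
$\langle v\rangle$, and its {\em boundary} is
$\partial v=[a_1,b_1]\cdots[a_g,b_g]$. Concatenation is denoted by $\oplus$, and
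the trivial handle $(1,1)$ by $\triv$.

Let $\mathcal{M}_g$ be the group of those automorphisms of the free group on
$\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ which fix
$[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]$. It acts on tuples of genus $g$,
and we write $v\sim v'$ for tuples in the same orbit. This relation preserves
$\langle v\rangle$ and $\partial v$ and is compatible with $\oplus$.

\begin{fact} {\rm (see \cite[Chapters~4 and~8]{FM} and \cite{ZVC})}
\label{fact:mcg}
The group $\mathcal{M}_g$ is the mapping class group of the surface of genus $g$
with one boundary component. It maps onto the group of orientation-preserving
automorphisms of $\pi_1(\Sigma_g)$. For $g\geqslant2$ it is generated by the
copies of $\mathcal{M}_2$ which act on two neighbouring handles.
\end{fact}

The {\em handle graph} $\Theta_g(G)$ has as vertices the tuples $v$ of genus $g$
with $\langle v\rangle=G$ and $\partial v=1$. Two vertices are adjacent if they
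differ by an element of $\mathcal{M}_2$ applied to neighbouring handles. By
Fact~\ref{fact:mcg}, its components are the equivalence classes of epimorphisms.

We shall use the following moves:
\begin{align}
(a,b)&\ \sim\ (ab^{\pm1},b),\qquad (a,b)\ \sim\ (a,ba^{\pm1}),\label{twist}\\[1ex]
u\oplus w&\ \sim\ w\oplus u^{\partial w},\label{swap}\\[1ex]
(a,b;\,c,d)&\ \sim\ (ac,\ fc;\ fcf^{-1},\ df^{-1}),\qquad f=c^{-1}b.\label{merge}
\end{align}
Each substitution is invertible and preserves the boundary. In (\ref{merge}) one
recovers $f$ as $(fcf^{-1})^{-1}fc$, and the two new commutators are
$aba^{-1}c^{-1}b^{-1}c$ and $c^{-1}bcb^{-1}[c,d]$.

The part played by conjugacy classes in \cite{BKM} will be played by the sets
$$
P(v)=\{\,\hbox{first entry of }v' \mid v'\sim v\,\},\qquad P_1(v)=P(v)\cup\{1\}.
$$

\begin{lemma}\label{lm:moves}
\begin{itemize}
\item[{\rm (a)}] Any selection of summands of $u_1\oplus\cdots\oplus u_k$ can be
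brought to the front unchanged and in the original order. The summands can be
put in any order if we allow them to be replaced by conjugates. A summand with
trivial boundary can be moved anywhere without changing any summand.
\item[{\rm (b)}] $P(u)$ generates $\langle u\rangle$, and
$P(u\oplus w)\supseteq P(u)\cup P(w)\cup P(u)P(w)$.
\item[{\rm (c)}] The size of $P((a,b))$ is at least the order of $a$.
\item[{\rm (d)}] $(1,d)\oplus w\sim(1,dh)\oplus w$ for every
$h\in\langle w\rangle$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} Part (a) follows from (\ref{swap}). By (a) and (\ref{twist}),
$P(u)$ contains $a$ and $ab$ for every handle $(a,b)$ of $u$. If $a\in P(u)$ and
$c\in P(w)$, we can bring handles beginning with $a$ and $c$ to the front and
apply (\ref{merge}). This proves (b). For (c), note that
$(a,b)\sim(a,ba^i)\sim(a^{1-i}b^{-1},ba^i)$.

For (d), place $(1,d)$ just after a handle $(a,b)$ of $w$. Move (\ref{merge})
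reads $(a,b;1,d)\sim(a,b;1,db^{-1})$. Changing $(a,b)$ temporarily to $(a,ba)$,
we can also multiply $d$ on the right by $(ba)^{-1}$. These moves are
reversible, and the elements $b$ and $ba$, taken over all handles of $w$,
generate $\langle w\rangle$. \hfill $\square$

\subsection{Cancellation}

Call a tuple {\em reducible} if it is equivalent to $\triv\oplus w$ for some
$w$. A tuple with a reducible summand is reducible. Let $m(G)$ be the least $m$
such that every tuple of genus $m$ over $G$, generating or not, is reducible.
The next argument is the degree zero case of the method of \cite{Pu}.

\begin{proposition}\label{pr:cancel}
$\sg(G)\leqslant 2m(G)$.
\end{proposition}

\paragraph{Proof.} Put $m=m(G)$ and let $g\geqslant 2m+1$. By
Fact~\ref{fact:stable} it suffices to show that $u\mapsto\triv\oplus u$ induces
a bijection from the components of $\Theta_{g-1}(G)$ to those of $\Theta_g(G)$.
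It is surjective by the definition of $m$.

Write a tuple of genus $g$ as $v=x\oplus y\oplus z$, with $x$ and $z$ of genus
$m$. Whenever $x\sim\triv\oplus x'$ and $z\sim\triv\oplus z'$, call
$x'\oplus y\oplus z$ a left reduction of $v$ and $x\oplus y\oplus z'$ a right
reduction. Both kinds exist, and both are equivalent to
$\triv\oplus x'\oplus y\oplus z'$. Thus every left reduction is equivalent to
every right one, and all reductions of $v$ lie in one class.

Since $y$ is not empty, a move on two neighbouring handles misses $x$ or misses
$z$. It therefore preserves this class, which consequently depends only on the
component of $v$. As $u$ is a left reduction of $\triv\oplus u$, our map is
injective. \hfill $\square$

\section{Random vertices of handle graphs}\label{sec:random}

In this section $v$ is a tuple of genus $g$ over a finite group $G$, with
arbitrary boundary. We choose $V=(A_1,B_1;\ldots;A_g,B_g)$ uniformly at random
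from the orbit of $v$. Its distribution is invariant under $\mathcal{M}_g$,
which has two consequences.

\begin{itemize}
\item[(I1)] Any $k$ handles of $V$, taken in their order, are distributed as the
first $k$ handles.
\item[(I2)] Fix $j<g$. For each $i>j$ let $y_i$ be one of the expressions $1$,
$A_i$, $A_iB_i$, not always the first. Then $y_{j+1}\cdots y_g$ and $A_{j+1}$
have the same conditional distribution given the first $j$ handles.
\end{itemize}

Indeed, (I1) follows from Lemma~\ref{lm:moves}(a). For (I2), apply (\ref{twist})
where needed, bring the selected handles to the positions $j+1,j+2,\ldots$, and
apply (\ref{merge}) from right to left.

\subsection{Generation by a few handles}

The first lemma is a form of the random subproduct argument of \cite{BCFLS}.

\begin{lemma}\label{lm:escape}
Let $j<g$ and let $K$ be a subgroup of $G$ which is a function of the first $j$
handles of $V$. Then
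$$
\Pr\big(A_i\notin K\hbox{ or }B_i\notin K\hbox{ for some }i>j\big)
\leqslant 3\Pr(A_{j+1}\notin K).
$$
\end{lemma}

\paragraph{Proof.} Choose each $y_i$ independently and uniformly among the three
expressions. By (I2), and since $1\in K$, the product $y_{j+1}\cdots y_g$ lies
outside $K$ with probability at most $\Pr(A_{j+1}\notin K)$.

Now fix a value of $V$ for which the event on the left occurs, and let $i$ be
the last index which witnesses it. The factors after $y_i$ lie in $K$. For any
$x$, the elements $x$, $xA_i$, $xA_iB_i$ cannot all lie in $K$. So the product
lies outside $K$ with conditional probability at least $1/3$. \hfill $\square$

\medskip

Let $\mathcal{C}$ be a family of subgroups which contains $G$ and is closed
under intersection. Suppose that strictly increasing chains in $\mathcal{C}$
have at most $\ell$ steps. Call a tuple {\em full} if $G$ is the only member of
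$\mathcal{C}$ containing its entries.

\begin{lemma}\label{lm:spread}
Suppose that $v$ is full. Then any given $k$ handles of $V$ fail to form a full
tuple with probability at most $3\ell/k$. In particular, if $k>3\ell N$ and
$g\geqslant kN$, then $v\sim u_1\oplus\cdots\oplus u_N\oplus w$, where each
$u_i$ is full and has genus $k$.
\end{lemma}

\paragraph{Proof.} Let $K_j$ be the least member of $\mathcal{C}$ containing the
first $j$ handles of $V$. Then $\sum_{0\leqslant j<k}\Pr(A_{j+1}\notin
K_j)\leqslant\ell$, so one of the terms is at most $\ell/k$. For this $j$,
Lemma~\ref{lm:escape} gives $\Pr(K_j\ne G)\leqslant3\ell/k$. Since
$K_j\leqslant K_k$, the first statement follows from (I1). The second follows by
the union bound. \hfill $\square$

\subsection{The bias of a random entry}

\begin{proposition}\label{pr:bias}
Let $\lambda\geqslant\log_2|G|$ be a positive integer. If $\langle v\rangle=G$
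and $g\geqslant212\lambda$, then $|P(v)|>\frac23|G|$.
\end{proposition}

The proof combines two known devices. Conditioning on some entries makes the
others almost independent, as in \cite{RT}. An almost idempotent measure is
close to the uniform measure on a subgroup, a stable form of the theorem of
Kawada and It\^o \cite{KI}.

\paragraph{Proof.} We denote entropy and mutual information, with natural
logarithms, by $H$ and $I$, and total variation distance by $\|\cdot\|$. The
numbers $h_j=H(A_{j+1}\mid A_1,\ldots,A_j)$ lie between $0$ and $\lambda\ln2$.
Hence there is $j<200\lambda$ with
$$h_j-h_{j+1}\leqslant\eta:=(\ln2)/200 .$$
Put $Y=(A_1,\ldots,A_j)$, $X=A_{j+1}$ and $Z=A_{j+2}$. By (I2), the elements
$X$, $Z$ and $XZ$ have the same conditional distribution $\nu=\nu_Y$ given $Y$.
Therefore $I(X;Z\mid Y)=h_j-h_{j+1}$, and
$$
I(XZ;Z\mid Y)=H(XZ\mid Y)-H(X\mid Y,Z)=I(X;Z\mid Y)\leqslant\eta .
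$$
Let $\mu$ be the conditional distribution of $X$ given $(Y,Z)$. That of $XZ$ is
the right translate $\mu Z$. By the inequalities of Pinsker and Jensen, both
$\E\|\mu-\nu\|$ and $\E\|\mu Z-\nu\|$ are at most $\sqrt{\eta/2}$. Put
$$
\theta(z)=\|\nu z-\nu\|,\qquad \delta_Y=\sum_{z\in G}\nu(z)\theta(z).
$$
The triangle inequality gives
$$
\E\,\delta_Y=\E\,\theta(Z)\leqslant\sqrt{2\eta}<1/12 .
$$

For fixed $Y$ we have $\theta(z^{-1})=\theta(z)$ and
$\theta(xz)\leqslant\theta(x)+\theta(z)$, whence
$\theta(z)\leqslant\theta(x)+\theta(xz)$. Multiply this by
$\min\{\nu(x),\nu(xz)\}$ and sum over $x$. The weights add up to $1-\theta(z)$,
so
$$
\theta(z)(1-\theta(z))\leqslant2\delta_Y\qquad\hbox{for all }z\in G .
$$
If $\delta_Y<1/9$, then $\theta$ takes no value in $[1/3,2/3]$. In this case
$K_Y=\{z\mid\theta(z)<1/3\}$ is a subgroup, and
$\nu(G\smallsetminus K_Y)\leqslant\frac32\delta_Y$. If $\delta_Y\geqslant1/9$,
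put $K_Y=G$.

By Lemma~\ref{lm:escape}, the probability that either $\delta_Y\geqslant1/9$ or
one of the last $g-j$ handles is not contained in $K_Y$ is at most
$$
\E\big(9\delta_Y\,;\ \delta_Y\geqslant\tfrac19\big)
+\E\big(\tfrac92\delta_Y\,;\ \delta_Y<\tfrac19\big)
\leqslant9\,\E\,\delta_Y<\tfrac34 .
$$
Apply Lemma~\ref{lm:spread} to the family of all subgroups. The last $g-j$
handles fail to generate $G$ with probability at most $3\lambda/(g-j)<1/4$. So
there is a value of $Y$ for which $\delta_Y<1/9$ and $K_Y=G$.

For this value, $\|\nu z-\nu\|<1/3$ for all $z$. Averaging over $z$, we see that
$\nu$ is at distance less than $1/3$ from the uniform distribution. Its support
is contained in $P(v)$, and the proposition follows. \hfill $\square$

\section{Handle graphs of finite groups}\label{sec:finite}

\subsection{Arbitrary finite groups}

In view of Proposition~\ref{pr:cancel}, Theorem~\ref{th:general} is a
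consequence of the following bound.

\begin{proposition}\label{pr:handle}
If $G\ne1$ is finite, then $m(G)\leqslant636\lceil\log_2|G|\rceil$.
\end{proposition}

\paragraph{Proof.} Put $\lambda=\lceil\log_2|G|\rceil$, let $v$ have genus
$636\lambda$, and let $H=\langle v\rangle$. By Lemma~\ref{lm:spread},
$v\sim u_1\oplus u_2\oplus u_3$, where each $u_i$ has genus $212\lambda$ and
generates $H$. By Proposition~\ref{pr:bias}, each of $P(u_1)$ and $P(u_2)$
contains more than half of $H$. Hence $1\in P(u_1)P(u_2)$, and
$u_1\oplus u_2\sim(1,d)\oplus w$ for some $d\in H$. Since
$d\in\langle u_3\rangle$, Lemma~\ref{lm:moves}(d) allows us to replace $d$ by
$1$. \hfill $\square$

\medskip

Livingston \cite{Li2} asked for the least order of a group $G$ which admits a
homomorphism $\pi_1(\Sigma_g)\to G$ with no essential simple loop in its kernel.
For $g\geqslant2$ he gave examples of order $g^{2g+1}$.
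Proposition~\ref{pr:handle} shows that the growth is at least exponential.

\begin{corollary}
Every such group has order greater than $2^{g/636-1}$.
\end{corollary}

\subsection{Groups of Lie type: trivial handles}

We turn to Theorem~\ref{th:lie}. Let $G$ be quasisimple of Lie type of rank at
most $r$ in characteristic $p$. Put $S=G/Z(G)$ and
$\mathbb{K}=\overline{\mathbb{F}}_p$. The words {\em bounded} and
{\em constant} now refer to quantities which depend only on $r$. For example,
$|Z(G)|$ is bounded. By Theorem~\ref{th:general} we may assume that $|S|$
exceeds any given constant.

As in \cite{AG}, we control subgroups by a theorem of Larsen and Pink.

\begin{fact} {\rm (Larsen and Pink \cite[Theorem~0.5]{LP})}\label{fact:LP}
Every split adjoint simple group scheme over $\mathbb{Z}$ has a representation
$\rho_0$ with the following property. Let $\mathbf{G}$ be its group of points
over $\mathbb{K}$, and let $H<\mathbf{G}$ be a finite subgroup such that all
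$H$-invariant subspaces of $\rho_0$ are $\mathbf{G}$-invariant. Then there is a
Steinberg endomorphism $F$ such that $L=[\mathbf{G}^F,\mathbf{G}^F]$ is simple
and $L\leqslant H\leqslant\mathbf{G}^F$.
\end{fact}

Choose an adjoint simple group $\mathbf{G}$ over $\mathbb{K}$ which contains a
copy of $S$ and has the least possible dimension. This dimension is bounded. We
claim that $S$ satisfies the hypothesis of Fact~\ref{fact:LP}. Otherwise $S$
lies in the stabiliser $\mathbf{H}\ne\mathbf{G}$ of a subspace. Such stabilisers
are fibres of a morphism of schemes of finite type over $\mathbb{Z}$, so they
have boundedly many components. Being simple and large, $S$ lies in
$\mathbf{H}^\circ$. It then embeds in an adjoint simple quotient of
$\mathbf{H}^\circ$, contrary to the choice of $\mathbf{G}$.

Let $\sigma:S\to GL_n(\mathbb{K})$ be a non-trivial composition factor of the
adjoint representation restricted to $S$. It is faithful and $n$ is bounded, so
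we may treat $n$ as a constant. Put $\rho=\rho_0\oplus\sigma$, and let $D$ be a
constant with $D\geqslant(\dim\rho)^2$. Call a subgroup $H$ of $S$ or of $G$
{\em dense} if $\rho(H)$ and $\rho(S)$ span the same algebra. Call a tuple $v$
dense if $\langle v\rangle$ is dense. Density is invariant under conjugation and
has the following properties.

\begin{itemize}
\item[(D1)] A dense subgroup of $S$ has a normal subgroup $L$ of index at most a
constant $d_0$, where $L$ is simple of Lie type of bounded rank. This is
Fact~\ref{fact:LP}.
\item[(D2)] If $H$ is dense, then $\sigma(H)$ spans $M_n(\mathbb{K})$, by
Burnside's theorem.
\item[(D3)] Lemma~\ref{lm:spread} applies to dense tuples, with $\ell=D$. Indeed,
take for $\mathcal{C}$ the subgroups $\{x\mid\rho(x)\in\mathcal{A}\}$, where
$\mathcal{A}$ runs over the unital subalgebras of the span of $\rho(S)$.
\end{itemize}

\begin{proposition}\label{pr:dense}
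There is a constant $m$ such that every dense tuple over $G$ of genus at least
$m$ is reducible.
\end{proposition}

In place of the covering numbers used in \cite{BKM} we need two covering results
for arbitrary subsets.

\begin{fact}\label{fact:growth}
There are constants $\varepsilon_0,\gamma>0$ such that every group $L$ as in
{\rm (D1)} has the following properties.
\begin{itemize}
\item[{\rm (i)}] {\rm (Pyber and Szab\'o \cite{PS}; see also Breuillard, Green
and Tao \cite{BGT})} If $Y$ generates $L$, then $Y^3=L$ or
$|Y^3|>|Y|^{1+\varepsilon_0}$.
\item[{\rm (ii)}] {\rm (Gowers \cite{Go}, Nikolov and Pyber \cite{NP}, with the
degree bounds of \cite{LS})} The product of any three subsets of $L$ of size at
least $|L|^{1-\gamma}$ is $L$.
\end{itemize}
\end{fact}

\begin{fact} {\rm (Ruzsa; see \cite[Section~3]{Tao})}\label{fact:ruzsa}
Finite non-empty subsets of a group satisfy
$|W|\,|UV|\leqslant|UW|\,|W^{-1}V|$. If $1\in X$ and $|X^3|\leqslant R|X|$ with
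$R\geqslant2$, then $|(X\cup X^{-1})^j|\leqslant R^{C_j}|X|$, where $C_j$
depends only on $j$.
\end{fact}

The next three lemmas concern tuples over $S$. The first two say that $P(v)$
keeps growing as long as $v$ is not reducible. The third limits this growth.

\begin{lemma}\label{lm:start}
Let $M\geqslant2$ be an integer. A tuple $v$ of genus at least
$636M\lceil\log_2M\rceil$ is reducible or satisfies $|P(v)|\geqslant M$.
\end{lemma}

\paragraph{Proof.} Cut $v$ into summands $u_1,\ldots,u_M$, each of genus at
least $636\lceil\log_2M\rceil$. The sets $E_i=P_1(u_1)\cdots P_1(u_i)$, with
$E_0=\{1\}$, form an increasing chain in $P_1(v)$. If $|P(v)|<M$, then
$E_i=E_{i-1}$ for some $i$. Hence $\langle u_i\rangle\subseteq E_i$ has order at
most $M$, and $u_i$ is reducible by Proposition~\ref{pr:handle}.
\hfill $\square$

\begin{lemma}\label{lm:growth}
There are constants $k$, $M_1$ and $\varepsilon>0$ with the following property.
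If $w_1,\ldots,w_k$ are dense and $|P(w_i)|\geqslant M\geqslant M_1$ for all
$i$, then $w=w_1\oplus\cdots\oplus w_k$ is reducible or
$|P(w)|\geqslant M^{1+\varepsilon}$.
\end{lemma}

\paragraph{Proof.} Take $k=3d_0^2\,2^{d_0}+3$. Suppose that
$|P(w)|<M^{1+\varepsilon}$, and put
$$
R=2M^\varepsilon,\quad A=P_1(w_1),\quad
X=P_1(w_2\oplus\cdots\oplus w_{k-1}),\quad B=P_1(w_k).
$$
The three sets have size at least $M$. The products $AX$, $XB$, $AB$ and $AXB$
lie in $P_1(w)$, so they have size at most $RM$. Fact~\ref{fact:ruzsa} gives, in
turn,
\begin{align*}
|B^{-1}X|&\leqslant|B^{-1}A^{-1}|\,|AX|/|A|\leqslant R^2M,\\
|XA^{-1}|&\leqslant|XB|\,|B^{-1}A^{-1}|/|B|\leqslant R^2M,\\
|AXX|&\leqslant|AXB|\,|B^{-1}X|/|B|\leqslant R^3M,\\
|XXX|&\leqslant|XA^{-1}|\,|AXX|/|A|\leqslant R^5M .
\end{align*}
The group $H=\langle X\rangle$ is dense. Let $L$ be as in (D1), and put
$d=|H:L|$ and $Y=(X\cup X^{-1})^{2d}\cap L$. By Schreier's lemma $Y$ generates
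$L$. Moreover $|Y|\geqslant M/d$, and $|Y^3|\leqslant R^CM$ for a constant $C$,
by Fact~\ref{fact:ruzsa}. Choose $\varepsilon$ so small and $M_1$ so large that
$$
R^CM\leqslant(M/d_0)^{1+\varepsilon_0}\qquad\hbox{and}\qquad
(R^CM)^{1-\gamma}\leqslant M/d_0 .
$$
By Fact~\ref{fact:growth}(i) we have $Y^3=L$, and therefore
$|L|^{1-\gamma}\leqslant M/d$.

For $1<i<k$ choose a coset $C_i$ of $L$ in $H$ which contains at least $M/d$
elements of $P(w_i)$. Since $L$ is normal in $H$, Fact~\ref{fact:growth}(ii)
shows that a product of three sets of the form $P(w_i)\cap C_i$ is a whole coset
of $L$. In particular, $\langle w_i\rangle$ contains $L$. So there are at most
$2^dd$ possibilities for the pair $(\langle w_i\rangle,C_i)$, and some $3d+1$
indices give the same pair $(H_0,xL)$.

Bring these summands to the front. Let $u$ be the sum of the first $3d$ of them
and let $u'$ be the last. Then $P(u)\supseteq x^{3d}L=L$, so
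$u\sim(1,b)\oplus u''$ with $b\in H_0=\langle u'\rangle$. By
Lemma~\ref{lm:moves}(d), $u\oplus u'$ is reducible, and so is $w$.
\hfill $\square$

\begin{lemma}\label{lm:trace}
Put $c=2n^3$, and let $Q$ be a sum of $n^2+1$ dense tuples. There is a set
$\mathcal{B}\subseteq P(Q)$ of size $n^2$ such that, for every real $\tau>0$,
$$
\big|\{\,x\in S\mid yx\hbox{ has order at most }\tau
\hbox{ for all }y\in\mathcal{B}\,\}\big|\leqslant\tau^c .
$$
\end{lemma}

\paragraph{Proof.} Write $Q=u_0\oplus\cdots\oplus u_{n^2}$. Let $W_i$ be the
span of $\sigma(P_1(u_1)\cdots P_1(u_i))$, so that $W_0$ consists of the
scalars. If $W_i=W_{i-1}$, then by (D2) this space is a right ideal containing
$1$. Hence $W_{n^2}=M_n(\mathbb{K})$. Multiplying on the left by an element of
$P(u_0)$, we see that $\sigma(P(Q))$ spans $M_n(\mathbb{K})$. Choose
$\mathcal{B}$ so that $\sigma(\mathcal{B})$ is a basis.

An element $x$ is determined by the $n^2$ traces of the matrices $\sigma(yx)$,
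$y\in\mathcal{B}$. There are at most $\tau^2$ roots of unity of order at most
$\tau$. So the matrices of order at most $\tau$ have at most $\tau^{2n}$
different traces. \hfill $\square$

\medskip

We now play the orders of elements against the sizes of the sets $P$. A
comparison of this kind is used for Markoff triples in \cite{BGS}.

\paragraph{Proof of Proposition~\ref{pr:dense}.} Suppose first that $G=S$.
Choose an integer $J$ with $(1+\varepsilon)^J>c(c+1)$. Put $s=k^J$, and let
$M_0$ be an integer not less than $M_1$ and $2sn^{2s}$. Put
$N=(s+1)(n^2+2)$, and fix an integer $\kappa$ greater than both $3DN$ and
$636M_0\lceil\log_2M_0\rceil$. By a {\em block} we mean a dense tuple of genus
$\kappa$. Assume that $v$ is dense, has genus greater than $N\kappa$, and is not
reducible.

Among all decompositions $v\sim(a,b)\oplus v'$ with $v'$ dense, choose one in
which the order $t$ of $a$ is largest. Such decompositions exist by (D3). Apply
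(D3) to $v'$ and rearrange the summands, replacing them by conjugates where
necessary. We get
$$
v\sim Q_s\oplus\cdots\oplus Q_1\oplus(a,b)\oplus Q_0\o
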